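\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{sublem}[thm]{Sublemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Nbb}{\mathbb{N}}
\newcommand{\Fbb}{\mathbb{F}}
\newcommand{\se}{\subseteq}

\title{Graph-decompositions of width two from geodesic cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of Carmesin's characterisation of the graphs that have a graph-decomposition of locality $r$ and width at most two: they are those with no $r$-local subdivision of a wheel. The original formulation, with $r$-bounded subdivisions of wheels, misses one obstruction when $5\leq r<\infty$, and we supply it.
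\end{abstract}

\section{Introduction}

Subdivisions of $K_4$ are the only obstructions to tree-width at most two. Carmesin \cite{wheel} found a local counterpart of this fact, in which the decomposition tree is replaced by a graph and the obstructions are subdivided wheels. His proof rests on the local 2-separator theorem \cite{loc2sepr}, followed by a long analysis of fans and theta-graphs in locally 3-connected graphs. Here we use none of this and construct the decomposition directly.

A subdivision of a wheel is \emph{$r$-local} if its cycle space is generated by its cycles of length at most $r$. It is \emph{$r$-bounded} if all its subdivided triangles at the centre have length at most $r$. An \emph{$r$-bounded cross} is a subdivision of $K_4$ whose branch vertices can be named $a,b,c,d$ so that the subdivided cycles $abcd$, $abc$ and $bcd$ have length at most $r$; see Figure~\ref{fig:cross}. We prove the following.

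\begin{thm}\label{main}
For every finite graph $G$ and every $r\in\Nbb\cup\{\infty\}$, exactly one of these statements is true.
\begin{enumerate}
\item $G$ contains an $r$-local subdivision of a wheel;
\item $G$ admits a graph-decomposition of locality $r$ and width at most two.
\end{enumerate}
Moreover, in the first case $G$ contains an $r$-bounded subdivision of a wheel or an $r$-bounded cross.
\end{thm}

\begin{figure}[htbp]
\begin{center}
\begin{tikzpicture}[scale=1.1]
\coordinate (a) at (0,2.2);
\coordinate (b) at (0,0);
\coordinate (c) at (4,0);
\coordinate (d) at (4,2.2);
\draw[thick] (a) -- node[left] {$1$} (b) -- node[below] {$1$} (c)
  -- node[right] {$1$} (d) -- node[above] {$r-3$} (a);
\draw (a) -- node[pos=0.27,fill=white,inner sep=1pt] {$r-2$} (c);
\draw (b) -- node[pos=0.73,fill=white,inner sep=1pt] {$r-2$} (d);
\fill (a) circle (2pt) node[above left] {$a$};
\fill (b) circle (2pt) node[below left] {$b$};
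\fill (c) circle (2pt) node[below right] {$c$};
\fill (d) circle (2pt) node[above right] {$d$};
\end{tikzpicture}
\caption{An $r$-bounded cross. Each line is a path of the indicated length.}\label{fig:cross}
\end{center}
\end{figure}

{\bf A correction.}
The dichotomy in Theorem~\ref{main} is the one for which Sections~3 and~4 of \cite{wheel} argue. However, \cite[Theorem~1.1]{wheel} is stated with `$r$-bounded' in place of `$r$-local' in the first alternative. In that form it is false for every integer $r\geq 5$: the graph in Figure~\ref{fig:cross} satisfies neither alternative (Example~\ref{counter}). The next corollary says exactly how much of that formulation is true. In particular, it holds as stated for $r\leq 4$ and for $r=\infty$.

\begin{cor}\label{printed}
A graph containing an $r$-bounded subdivision of a wheel has no graph-decomposition of locality $r$ and width at most two. A graph without such a decomposition contains a $\max\{r,2r-4\}$-bounded subdivision of a wheel. The bound $2r-4$ is best possible for every integer $r\geq 5$.
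\end{cor}

The idea of the proof is to make shortest paths unique and to treat the geodesic cycles of length at most $r$ as faces. Any two faces then meet in a path, if at all. If there is no cross, all faces can be triangulated consistently. If there is also no bounded wheel, the triangles at each vertex are arranged like a forest. The triangles then serve as bags.

\medskip

{\bf Related results.}
The only earlier proof known to us is Carmesin's. It already uses geodesic cycles, as well as auxiliary graphs that record how short cycles pass through a vertex. Geodesic cycles, their relation to shortest-path trees, and the device of making shortest paths unique are standard in the theory of minimum cycle bases; see Horton \cite{horton} and Hartvigsen and Mardon \cite{HM}. Narayanaswamy and Ramakrishna \cite{NR} showed that in graphs of tree-width at most two the resulting cycles form a minimum cycle basis.

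Graph-decompositions were studied through coverings by Diestel, Jacobs, Knappe and Kurkofka \cite{DJKK}. Abrishami and Knappe \cite{AK}, building on work of Gavril, decompose locally chordal graphs into cliques so that the cliques at each vertex form a tree. Our last step is in the same spirit. No result of these papers is used in our proof.

\section{Wheels, crosses and graph-decompositions}\label{sec:def}

Graphs are finite and simple. As in \cite{wheel}, edges may have positive integer lengths; in an unweighted graph all lengths are one. We fix $r$ and call a cycle \emph{short} if its length is at most $r$. Sums of sets, and of cycles viewed as edge sets, are taken over $\Fbb_2$.

\subsection{The obstructions}

A subdivision of a wheel consists of a cycle (the \emph{rim}), a further vertex (the \emph{centre}), and $n\geq 3$ paths from the centre to the rim (the \emph{spokes}). The spokes are disjoint apart from the centre and meet the rim only in their last vertices. Two consecutive spokes and the segment of the rim between them form a \emph{piece}. Thus `$r$-bounded' means that all $n$ pieces are short. In a subdivision of $K_4$, any branch vertex may serve as the centre.

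\begin{lem}\label{basic}
Both $r$-bounded subdivisions of wheels and $r$-bounded crosses are $r$-local subdivisions of wheels. Every $r$-bounded cross is a $\max\{r,2r-4\}$-bounded subdivision of a wheel.
\end{lem}

\begin{proof}
With $n$ spokes, the cycle space has dimension $n$. The $n$ pieces are linearly independent, as each has an edge that lies in none of the others. The same goes for the cycles $abcd$, $abc$ and $bcd$ of a cross. This gives the first assertion.

For the second, take $b$ as the centre. The pieces $abc$ and $bcd$ are short. The third piece is the sum of the short cycles $abcd$ and $bcd$, which share at least two edges. So its length is at most $2r-4$.
\end{proof}

\begin{eg}\label{counter}
Let $r\geq 5$ be an integer and let $G$ be the graph in Figure~\ref{fig:cross}. The cycles $abcd$, $abc$ and $bcd$ have length exactly $r$, so $G$ is an $r$-bounded cross and hence $r$-local. The cycles $abd$ and $acd$ have length $2r-4>r$, and every branch vertex lies on one of them. No proper subgraph of $G$ is a subdivision of a wheel. Hence $G$ contains no $s$-bounded subdivision of a wheel with $s<2r-4$.

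This refutes \cite[Lemma~2.5]{wheel}, the step that passes from $r$-local to $r$-bounded wheels. The slip is in the proof of \cite[Lemma~2.8]{wheel}, whose base case overlooks the 4-cycles of $K_4$. Also, $G$ has no graph-decomposition of locality $r$ and width at most two, by Lemma~\ref{exclusive} below. The argument given in \cite{wheel} for the exclusiveness of the two alternatives yields the same conclusion, since it is based on \cite[Lemma~2.2]{wheel}, which covers all $r$-local wheels.
\end{eg}

\subsection{The decompositions}

A \emph{graph-decomposition} of $G$ consists of
\begin{itemize}
\item a \emph{decomposition graph} $D$, which may have loops and parallel edges;
\item a graph $G_t$, called a \emph{bag}, for every node $t$ of $D$;
\item a graph $G_f$, called a \emph{local separator}, for every edge $f=st$ of $D$, with embeddings into $G_s$ and $G_t$.
\end{itemize}
We require that $G$ arises from the disjoint union of the bags by identifying the two images of each $G_f$. The vertices and edges of the bags are \emph{copies} of the vertices and edges of $G$ that they become. Let $V_t$ and $V_f$ be the subsets of $V(G)$ to which $G_t$ and $G_f$ are mapped. The \emph{width} is the largest number of vertices in a bag, minus one.

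Any two copies of a vertex $v$ are linked by a sequence of identifications. Such a sequence describes a walk in $D$, which we call a \emph{$v$-walk}; all its edges $f$ satisfy $v\in V_f$. Given a cycle $o$ of $G$, choose a copy of each of its edges, and at each vertex $v$ of $o$ link the ends of the two chosen copies by a $v$-walk. Together these walks form a closed walk in $D$, a \emph{trace} of $o$. The cycle $o$ \emph{traverses $G_f$ oddly} if one of its traces uses $f$ an odd number of times. The decomposition has \emph{locality $r$} if no short cycle traverses a local separator oddly.

To compute with traces we fix a \emph{routing}. It consists of a copy of each vertex $v$, at a node $h(v)$; a copy of each edge $e$, at a node $h(e)$; and, for each end $v$ of $e$, a $v$-walk from the chosen copy of $v$ to the corresponding end of the chosen copy of $e$. Let $A(v,e)$ be the set of edges that this walk uses an odd number of times. For $F\se E(G)$ put
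\[
\tau(F)=\sum_{e\in F}\ \sum_{v\in e}A(v,e).
\]
The map $\tau$ is linear. For a cycle $o$, the set $\tau(o)$ consists of the edges used an odd number of times by a particular trace of $o$.

\begin{rem}
In \cite{wheel} these notions are taken from \cite{loc2sepr}; the wording above is ours and not a quotation. Carmesin makes the local separators into nodes of a bipartite decomposition graph. One reaches that format by subdividing every edge of $D$, and returns by regarding those nodes as bags. Our proof leaves room for variations in the definition of locality. To exclude wheels we only need that $\tau$ vanishes on short cycles for one routing, whereas the decomposition we construct has much stronger properties (Remark~\ref{strong}). So Theorem~\ref{main} holds for every notion of locality between these two.
\end{rem}

\section{Reduction to graphs without bounded wheels and crosses}

First we show that the two alternatives of Theorem~\ref{main} exclude each other.

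\begin{lem}\label{exclusive}
If $G$ contains an $r$-local subdivision $W$ of a wheel, then every graph-decomposition of $G$ of locality $r$ has width at least three.
\end{lem}

\begin{proof}
Suppose that all bags have at most three vertices, and fix a routing. The linear map $\tau$ vanishes on short cycles, and hence on all cycles of $W$.

Let $v$ be the centre of $W$, let $Q_1,Q_2,Q_3$ be three spokes, and let $e_i$ be the edge of $Q_i$ at $v$. Put $A_i=A(v,e_i)$. Let $M$ be the set of edges lying in at least two of $A_1,A_2,A_3$, and put $B_i=A_i+M$. Then $B_i\se A_i+A_j$ for both indices $j\neq i$.

\begin{sublem}\label{spoke}
If $f\in B_i$ and $|V_f|\leq 2$, then $V_f$ meets $Q_i-v$.
\end{sublem}

\begin{proof}
Let $o$ be a cycle of $W$ through $e_i$ and $e_j$, where $j\neq i$. The vertex $v$ contributes $A_i+A_j$ to the sum $\tau(o)$, and this contribution contains $f$. As $\tau(o)$ is empty, some other vertex $u$ of $o$ contributes $f$ too. Thus $V_f=\{v,u\}$, and in particular $u$ does not depend on $o$. There are four choices for $o$, given by two values of $j$ and two arcs of the rim for each. These four cycles intersect in $Q_i$, so $u$ lies on $Q_i$.
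\end{proof}

For $B\se E(D)$, let $\partial B$ be the set of nodes of odd degree in $B$. The set $N=\{h(v)\}+\partial M$ has odd size, and $v\in V_t$ for all $t\in N$. Since $\partial A_i=\{h(v)\}+\{h(e_i)\}$, we have
\[
\partial B_i=N+\{h(e_i)\}.
\]
Partition the nodes $t$ of $D$ according to the set $V_t$. Some class $K=\{t: V_t=X\}$ contains an odd number of nodes of $N$. In particular, $v\in X$.

We claim that $X$ meets $Q_i-v$ for each $i$. If $h(e_i)\in K$, then $X$ contains both ends of $e_i$. Otherwise $K$ contains an odd number of nodes of $\partial B_i$, so some $f\in B_i$ has exactly one end in $K$. Then $V_f$ lies in $X$ and in a different set of size at most three. Hence $|V_f|\leq 2$, and Sublemma~\ref{spoke} gives the claim. Thus $|X|\geq 4$, a contradiction.
\end{proof}

The converse is the following lemma, proved in Section~\ref{sec:construct}.

\begin{lem}\label{construct}
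If $G$ contains neither an $r$-bounded subdivision of a wheel nor an $r$-bounded cross, then it has a graph-decomposition of locality $r$ and width at most two.
\end{lem}

\begin{proof}[Proof that Lemma~\ref{construct} implies Theorem~\ref{main} and Corollary~\ref{printed}]
By Lemma~\ref{exclusive}, at most one alternative of the theorem holds. If the second fails, then Lemma~\ref{construct} gives an $r$-bounded subdivision of a wheel or an $r$-bounded cross, and either is $r$-local by Lemma~\ref{basic}. This proves the theorem. The corollary follows from the theorem, Lemma~\ref{basic} and Example~\ref{counter}.
\end{proof}

\section{From geodesic cycles to a graph-decomposition}\label{sec:construct}

Throughout this section, $G$ is as in Lemma~\ref{construct}. In Subsection~\ref{sec:faces} we introduce the faces. In Subsection~\ref{sec:triang} we triangulate them, using that there is no cross. In Subsection~\ref{sec:links} we examine the triangles at a vertex, using that there is no bounded wheel. The decomposition is assembled in Subsection~\ref{sec:final}.

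\subsection{Faces and seams}\label{sec:faces}

Enumerate the edges of $G$ and add $2^{-i}$ to the length of the $i$-th edge. From now on, `shorter' and `shortest' refer to these perturbed lengths, while `short' keeps its meaning. The original length of an edge set is the integer part of its perturbed length, so a cycle shorter than a short cycle is short. Distinct edge sets have distinct perturbed lengths. Hence any two vertices $x,y$ of the same component are joined by a unique shortest path $P(x,y)$.

A cycle $o$ is \emph{geodesic} if $P(x,y)\se o$ for all vertices $x,y$ of $o$. A \emph{face} is a short geodesic cycle.

\begin{lem}\label{generate}
Every short cycle is a sum of faces.
\end{lem}

\begin{proof}
Let $o$ be a short cycle that is not a face. Some shortest path between two of its vertices is not included in $o$. This path has a subpath $Q$ with distinct ends on $o$ and no other vertex or edge in $o$. Being a shortest path itself, $Q$ is shorter than both arcs of $o$ between its ends. So $Q$ splits $o$ into two shorter cycles, and we apply induction.
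\end{proof}

An intersection of faces includes $P(x,y)$ whenever it contains $x$ and $y$, so it is empty or connected. If two distinct faces meet, their intersection is therefore a path, and it is the shortest path between its ends. We call such an intersection a \emph{seam} if it has at least one edge.

\subsection{Triangulating the faces}\label{sec:triang}

A \emph{pair} is a set of two vertices of $G$. Two disjoint pairs \emph{cross on} a face $o$ if their four vertices lie on $o$ and alternate around it. Let $S_0$ consist of the pairs of ends of seams.

\begin{lem}\label{noncross}
No two pairs of $S_0$ cross on a face.
\end{lem}

\begin{proof}
We begin with three faces.

\begin{sublem}\label{nested}
Let $o,o',o''$ be distinct faces. If the paths $R'=o\cap o'$ and $R''=o\cap o''$ share an edge, then one of them includes the other.
\end{sublem}

\begin{proof}
Suppose not. As $R'\cap R''$ is connected, $R'\cup R''$ is a subpath of $o$. It has distinct vertices $a,b,c,d$, in this order, such that $R'$ runs from $a$ to $c$ and $R''$ runs from $b$ to $d$.

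The path $o'\cap o''$ includes the segment $R'\cap R''$ from $b$ to $c$. It does not continue beyond $b$, since the other edge of $o'$ at $b$ lies on $o$ but not on $R''$, and hence not on $o''$. Symmetrically, it does not continue beyond $c$. So $o'\cap o''=R'\cap R''$.

Consequently the $a$--$c$ path of $o'$ other than $R'$ is disjoint from the $b$--$d$ path of $o''$ other than $R''$. Both meet $o$ only in their ends. Thus $o\cup o'\cup o''$ is a subdivision of $K_4$ in which $abcd$, $abc$ and $bcd$ are the short cycles $o$, $o'$ and $o''$. This is an $r$-bounded cross, a contradiction.
\end{proof}

Let $R=o'\cap o''$ be a seam with both ends on a face $o$. Then $R\se o$, since $R$ is a shortest path. We claim that $R$ is the intersection of $o$ with another face. This is clear if $o$ is $o'$ or $o''$. Otherwise $o\cap o'$ and $o\cap o''$ intersect in $R$, so by Sublemma~\ref{nested} one of them equals $R$.

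If the ends of two seams crossed on $o$, these seams would share an edge while neither includes the other. By the claim, this contradicts Sublemma~\ref{nested}.
\end{proof}

By Lemma~\ref{noncross} we can extend $S_0$ to a maximal set $S$ of pairs such that each pair lies on some face and no two pairs cross on any face. As $S$ includes $S_0$, it has the following property.
\begin{itemize}
\item[$(*)$] Let $R$ be a seam included in a face $o$. If a pair of $S$ lies on $o$ and contains an interior vertex of $R$, then both its vertices lie on $R$.
\end{itemize}

\begin{lem}\label{triang}
View a face $o$ as a convex polygon. The pairs of $S$ that lie on $o$ are the sides and diagonals of a triangulation of this polygon.
\end{lem}

\begin{proof}
Triangulations are the maximal non-crossing sets of pairs. So let $p$ be a pair on $o$ that crosses no pair of $S$ on $o$; we must show that $p\in S$.

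Otherwise, by the maximality of $S$, the pair $p$ crosses some $q\in S$ on another face $o'$. Then $p$ lies on the seam $R=o\cap o'$, and one vertex of $q$ lies on $R$ strictly between the vertices of $p$. By $(*)$, applied to $o'$, both vertices of $q$ lie on $R$. So $p$ and $q$ alternate along $R$. Hence they also cross on $o$, a contradiction.
\end{proof}

The \emph{cells} are the following subsets of $V(G)$: the singletons, the pairs in $S\cup E(G)$, and the vertex sets of the triangles in the triangulations given by Lemma~\ref{triang}.

\subsection{Links are forests}\label{sec:links}

The \emph{link} $L_v$ of a vertex $v$ is the simple graph that has a vertex $x$ for each cell $\{v,x\}$ of size two and an edge $xy$ for each cell $\{v,x,y\}$ of size three. Call $x$ a \emph{partner} of $v$ if $\{v,x\}\in S$.

Let $o$ be a face through $v$, and list the partners of $v$ on $o$ in their order along the path $o-v$. The triangles at $v$ in the triangulation of $o$ are formed by $v$ and two consecutive members of this list. So the list is a path $L_v(o)$ in $L_v$, whose ends are the two neighbours of $v$ on $o$. Every edge of $L_v$ lies on one of these paths.

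\begin{lem}\label{forest}
Every link $L_v$ is a forest.
\end{lem}

\begin{proof}
The paths $P(v,x)$ form a tree $T$. We call the components of $T-v$ \emph{branches}. A face $o$ through $v$ includes $P(v,x)$ for each of its vertices $x$, so exactly one edge of $o$ is not in $T$. Either this edge is incident with $v$, or its ends lie in two distinct branches. In the latter case we say that $o$ \emph{joins} these branches. Let $J$ be the simple graph on the branches in which two branches are adjacent if some face through $v$ joins them.

\begin{sublem}\label{J}
The graph $J$ is a forest.
\end{sublem}

\begin{proof}
Suppose that $T_1\dots T_nT_1$ is a cycle of $J$, so that $n\geq 3$. Taking indices modulo $n$, let $o_i$ be a face joining $T_i$ and $T_{i+1}$. Let $y_ix_{i+1}$ be its edge outside $T$, where $y_i\in T_i$ and $x_{i+1}\in T_{i+1}$. These edges and the $x_i$--$y_i$ paths in the trees $T_i$ form a cycle. With this cycle as the rim and the paths $P(v,x_i)\cap P(v,y_i)$ as the spokes, we obtain a subdivision of a wheel with centre $v$. Its pieces are $o_1,\dots,o_n$, so it is $r$-bounded, a contradiction.
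\end{proof}

Call an edge of $L_v$ \emph{radial} if it can be written as $xy$ so that $x$ is the last partner of $v$ before $y$ on $P(v,y)$. A radial edge has both ends in one branch. The radial edges form no cycle, since the vertex of such a cycle furthest from $v$ would have only one neighbour on it.

An edge $xy$ of $L_v(o)$ is radial unless the $x$--$y$ segment of $o-v$ contains the edge of $o$ outside $T$. So $L_v(o)$ has at most one non-radial edge. If it has one, then $o$ joins two branches and this edge runs between them.

Now let $o$ and $o'$ be distinct faces that join the same two branches. Both contain the two edges of $T$ from $v$ to these branches, so $v$ is an interior vertex of the seam $o\cap o'$. By $(*)$, all partners of $v$ on $o$ or $o'$ lie on this seam. They appear in the same order along $o-v$ and $o'-v$, so $L_v(o)=L_v(o')$.

Hence distinct non-radial edges of $L_v$ correspond to distinct edges of $J$. A cycle of $L_v$ would have a non-radial edge, and its non-radial edges would give a closed trail in $J$. This is impossible by Sublemma~\ref{J}.
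\end{proof}

\subsection{Assembling the decomposition}\label{sec:final}

\begin{proof}[Proof of Lemma~\ref{construct}]
The nodes of $D$ are the cells, and the bag at a cell $t$ is the induced subgraph $G[t]$. Join every cell of size three to the three pairs in it. In addition, for every vertex $v$ and every component of $L_v$, choose one vertex $x$ of that component and join $\{v\}$ to $\{v,x\}$. The local separator at an edge of $D$ is the smaller of its two bags.

The cells containing a vertex $v$ induce a subgraph $D_v$ of $D$. It arises from $L_v$ by subdividing every edge and attaching the node $\{v\}$ once to each component. By Lemma~\ref{forest}, $D_v$ is a tree. The cells containing both ends of an edge $e$ of $G$ induce a star centred at the cell $e$. So all copies of any vertex or edge of $G$ get identified, and we have a graph-decomposition of $G$. Its width is at most two.

It remains to check locality. Fix a routing, and consider any trace of a cycle $o$. Moving the chosen copy of an edge $uv$ of $o$ along its star extends the $u$-walk and the $v$-walk by the same edges, which changes no parity. Replacing a $v$-walk by another one with the same ends changes no parity either, as $D_v$ is a tree. So all traces of $o$ use the same set of edges an odd number of times, namely $\tau(o)$.

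Let $o$ be a face. Choose the copy of each of its edges $e$ at the cell $e$, and at each of its vertices $v$ follow the subdivided path $L_v(o)$. The resulting trace stays in the incidence graph of the triangles and pairs of the triangulation of $o$. For a triangulated polygon this incidence graph is a tree, so $\tau(o)$ is empty. By Lemma~\ref{generate} and linearity, $\tau$ vanishes on all short cycles. Thus the decomposition has locality $r$.
\end{proof}

\begin{rem}\label{strong}
In this decomposition the bags are induced subgraphs of $G$, the local separators have at most two vertices, and the nodes containing any given vertex induce a tree. Moreover, the traces of short cycles are contractible in $D$. Indeed, the two modifications of traces in the last proof are homotopies, and every face has a trace inside a tree. Contractibility then passes to all short cycles by the induction in Lemma~\ref{generate}, since each step splits a cycle along a path.
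\end{rem}

\section{Concluding remarks}

The correction does not affect the diameter of the obstructions. In an $r$-bounded cross every vertex lies on a short cycle through $b$, so the diameter is at most $r$, just as for $r$-bounded subdivisions of wheels.

The proof also gives an algorithm. Every face is a fundamental cycle of one of the shortest-path trees, so there are at most $|V(G)|\cdot|E(G)|$ faces, and the set $S$ can be chosen greedily. In polynomial time we therefore find the decomposition, a cross as in Sublemma~\ref{nested}, or a wheel as in Sublemma~\ref{J}.

Our decomposition depends on the enumeration of the edges and on the choice of $S$. The argument thus does not replace the canonical decomposition of \cite{loc2sepr}, but it shows that Theorem~\ref{main} can be proved without it.

\begin{thebibliography}{9}

\bibitem{AK}
T.~Abrishami and P.~Knappe.
The global structure of locally chordal graphs.
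arXiv:2512.19044, 2025.

\bibitem{wheel}
J.~Carmesin.
Characterising graphs with no subdivision of a wheel of bounded diameter.
arXiv:2008.03031, 2020. Statement numbers refer to the arXiv text.

\bibitem{loc2sepr}
J.~Carmesin.
Local 2-separators.
\emph{J. Combin. Theory Ser. B}, 156:101--144, 2022.

\bibitem{DJKK}
R.~Diestel, R.~W.~Jacobs, P.~Knappe and J.~Kurkofka.
Canonical graph decompositions via coverings.
arXiv:2207.04855, 2022.

\bibitem{HM}
D.~Hartvigsen and R.~Mardon.
The all-pairs min cut problem and the minimum cycle basis problem on planar graphs.
\emph{SIAM J. Discrete Math.}, 7:403--418, 1994.

\bibitem{horton}
J.~D.~Horton.
A polynomial-time algorithm to find the shortest cycle basis of a graph.
\emph{SIAM J. Comput.}, 16:358--366, 1987.

\bibitem{NR}
N.~S.~Narayanaswamy and G.~Ramakrishna.
Characterization of minimum cycle basis in weighted partial 2-trees.
arXiv:1302.5889, 2013.

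\end{thebibliography}

\end{document}
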